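\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\CC}{{\bf C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cHom}{{\cal H}om}
\newcommand{\cExt}{{\cal E}xt}
\newcommand{\Dlog}{Der(\log D)}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Duality for logarithmic ${\cal D}$-modules,\\
computed off the divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.J. Castro-Jim\'enez and J.M. Ucha proved that the two logarithmic
$\cD$-modules attached to a free divisor of Spencer type are dual to each
other. We give a proof whose only computation takes one line. It is made on the
complement of the divisor, where the partial derivatives are logarithmic and
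commute. The same idea gives a short proof of the extension to logarithmic
connections due to F.J. Calder\'on and L. Narv\'aez.
\end{abstract}

{\bf Math. Classification:} 32C38, 32S25, 14F10.

\section{Free divisors}

We need one fact from K. Saito's paper \cite{Saito}, which we recall with its
proof.

Let $X$ be $\CC^n$ or an open subset of it, with coordinates $x_1,\ldots,x_n$,
partial derivatives $\partial_1,\ldots,\partial_n$ and sheaf of holomorphic
functions $\cO$. Let $D\subset X$ be a divisor with reduced equation $f$. Such
an equation always exists locally, and it exists globally if $X=\CC^n$. Put
$U=X\setminus D$.

The vector fields $\delta$ with $\delta(f)\in\cO f$ are called {\it
logarithmic}. They form an $\cO$-module $\Dlog$, which is closed under
brackets. On $U$ every vector field is logarithmic. One calls $D$ {\it free}
when $\Dlog$ is locally free, necessarily of rank $n$. In that case
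$\wedge^k\Dlog$ is a subsheaf of the sheaf of $k$-vector fields, because it is
locally free and the two sheaves agree on $U$.

\begin{lemma}\label{saito} {\rm (\cite[(1.8)]{Saito})}
If $D$ is free, then $v=f\,\partial_1\wedge\cdots\wedge\partial_n$ is a basis
of $\wedge^n\Dlog$.
\end{lemma}

\begin{proof}
Take a local basis $\delta_1,\ldots,\delta_n$ of $\Dlog$ and write
$\delta_1\wedge\cdots\wedge\delta_n=h\,\partial_1\wedge\cdots\wedge\partial_n$.
A change of basis or of coordinates multiplies $h$ by a unit. So $h/f$ is a
unit on $U$. It is also a unit at the smooth points of $D$, where we can take
$x_1=f$ and the basis $x_1\partial_1,\partial_2,\ldots,\partial_n$. The
remaining points form an analytic set of codimension at least $2$ in $X$, so
$h/f$ and $f/h$ extend holomorphically across them.
\end{proof}

From now on $D$ is free.

\section{Logarithmic $\cD$-modules}

Let $\cD$ be the sheaf of holomorphic differential operators on $X$.
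Juxtaposition will always mean the product in $\cD$; the value of $\delta$ on a
function $g$ is written $\delta(g)$. For a logarithmic vector field $\delta$
put
$$\widetilde\delta=\delta+\frac{\delta(f)}{f}\in\cD .$$
On $U$, Leibniz's rule says that $\widetilde\delta=f^{-1}\delta f$. The two
modules to be compared are
$$M^{\log}=\cD/I^{\log},\qquad \widetilde M^{\log}=\cD/\widetilde I^{\log},$$
where the left ideals $I^{\log}$ and $\widetilde I^{\log}$ are generated by the
$\delta$ and by the $\widetilde\delta$ respectively, for $\delta\in\Dlog$ (see
\cite{Cald}, \cite{CU}).

The {\it transposition} $P\mapsto P^t$ is the anti-automorphism of $\cD$ which
fixes the functions and sends $\partial_j$ to $-\partial_j$. It turns a right
module into a left one by the rule $P\cdot m=mP^t$. For a right ideal $J$, it
turns $\cD/J$ into $\cD/J^t$. The {\it dual} $M^*$ of a holonomic module $M$ is
the left module obtained in this way from $\cExt^n_\cD(M,\cD)$.

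\subsection{Divisors of Spencer type}

The {\it logarithmic Spencer complex} of \cite{Cald} has terms
$S_k=\cD\otimes_\cO\wedge^k\Dlog$, for $0\leq k\leq n$, and differential
\begin{equation}\label{spencer}
\begin{split}
\eps(P\otimes\delta_1\wedge\cdots\wedge\delta_k)
={}&\sum_i(-1)^{i-1}P\delta_i\otimes\widehat\delta_i\\
&+\sum_{i<j}(-1)^{i+j}P\otimes[\delta_i,\delta_j]\wedge\widehat\delta_{ij}.
\end{split}
\end{equation}
Here $\widehat\delta_i$ and $\widehat\delta_{ij}$ stand for
$\delta_1\wedge\cdots\wedge\delta_k$ with the indicated factors removed.

The $\delta_i$ in (\ref{spencer}) are arbitrary local sections of $\Dlog$; no
basis has been chosen. Indeed, the right-hand side is additive and alternating
in them. Moreover, replacing $\delta_1$ by $g\delta_1$ has the same effect as
replacing $P$ by $Pg$, since for each $j\geq2$ the extra term
$P\delta_j(g)\otimes\widehat\delta_j$ appears in the two sums with opposite
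signs.

\begin{definition} {\rm (\cite[\S4]{CU})}
$D$ is of Spencer type when $M^{\log}$ is holonomic and $S_\bullet$, with the
projection $S_0=\cD\to M^{\log}$, resolves it.
\end{definition}

\subsection{Earlier proofs of the duality formula}\label{earlier}

For these divisors the formula $(M^{\log})^*\simeq\widetilde M^{\log}$ is due
to Castro-Jim\'enez and Ucha \cite[Th. 4.1.4]{CU}. They expand the last
differential of $S_\bullet$ in a basis $\delta_i=\sum_k a_{ik}\partial_k$ of
$\Dlog$, with $[\delta_i,\delta_j]=\sum_k\alpha^{ij}_k\delta_k$. After
transposing, they have to prove the trace identity
\begin{equation}\label{trace}
\sum_k\partial_k(a_{ik})+\sum_k\alpha^{ik}_k=\frac{\delta_i(f)}{f},
\end{equation}
which they do by a calculation with the cofactors of $(a_{ik})$. Another proof
of this identity was given by D. Bath \cite[App. A]{Bath}. One can also get it
by computing the Lie derivative of $v$ in two ways, as in the theory of the
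modular class \cite{ELW}.

Calder\'on and Narv\'aez \cite[\S3]{CN} gave an intrinsic proof, valid for all
free divisors and all integrable logarithmic connections. It was later
simplified in \cite[App. A]{Nar}. They first dualize over the ring
$\cD(\log D)$ of logarithmic operators, using its
Poincar\'e--Birkhoff--Witt theorem and the logarithmic de Rham complex. Then
they return to $\cD$ through an associativity law for mixed tensor products.
Working directly over $\cD$, one can use \cite[Th. 3.2.1]{Cald} to identify the
dual of $S_\bullet$ with $\Omega^\bullet(\log D)\otimes_\cO\cD$. Bath and
M. Saito \cite{BS} relate this last complex to the first order annihilators of
$1/f$, even for non-free divisors.

\section{The duality theorem}

As in \cite{CU}, we read the dual from the last differential of $S_\bullet$.
The difference is that we evaluate this differential on $U$, in the basis
$\partial_1,\ldots,\partial_n$. Nothing is lost, because a differential
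operator with holomorphic coefficients is determined by its restriction to the
dense open set $U$. We fix some notation:
\begin{itemize}
\item $v=f\,\partial_1\wedge\cdots\wedge\partial_n$, as in lemma \ref{saito}.
\item $w_j=(-1)^{j-1}\partial_1\wedge\cdots\wedge\partial_{j-1}\wedge
\partial_{j+1}\wedge\cdots\wedge\partial_n$. For $\delta=\sum_j a_j\partial_j$
we have $\delta\wedge w_j=a_jf^{-1}v$ on $U$.
\item For $\delta\in\Dlog$, the left $\cD$-linear map
$\varphi_\delta:S_{n-1}\to\cD$ sends $P\otimes w$ to $Pg$, where $g\in\cO$ is
defined by $\delta\wedge w=gv$.
\end{itemize}

\begin{theorem}\label{duality}
For every free divisor of Spencer type, the dual of $M^{\log}$ is isomorphic to
$\widetilde M^{\log}$.
\end{theorem}

\begin{proof}
The complex $S_\bullet$ is a locally free resolution of $M^{\log}$, and
$1\otimes v$ is a basis of $S_n$. Hence $\cExt^n_\cD(M^{\log},\cD)=\cD/J$,
where $J$ is the right ideal formed by the operators
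$\varphi(\eps(1\otimes v))$ with $\varphi\in\cHom_\cD(S_{n-1},\cD)$. Since
$\Dlog$ is locally free of rank $n$, the wedge product
$\Dlog\times\wedge^{n-1}\Dlog\to\cO v$ is a perfect pairing. So the
$\varphi_\delta$ generate the right module $\cHom_\cD(S_{n-1},\cD)$, and the
$\varphi_\delta(\eps(1\otimes v))$ generate $J$.

On $U$ the $\partial_j$ are logarithmic, so there
$1\otimes v=f\otimes\partial_1\wedge\cdots\wedge\partial_n$. As they commute,
(\ref{spencer}) gives $\eps(1\otimes v)=\sum_j f\partial_j\otimes w_j$.
Therefore, for $\delta=\sum_j a_j\partial_j$,
\begin{equation}\label{key}
\varphi_\delta(\eps(1\otimes v))=\sum_j f\,\partial_j\,a_j\,f^{-1}
=-(f^{-1}\delta f)^t=-\widetilde\delta^{\,t}.
\end{equation}
The first and last members have holomorphic coefficients wherever $\delta$ is
defined, so they are also equal along $D$. Thus $J^t=\widetilde I^{\log}$, and
$(M^{\log})^*\simeq\cD/J^t=\widetilde M^{\log}$.
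\end{proof}

Besides the definitions, the proof uses only lemma \ref{saito}, which the
earlier proofs use as well. The two sums in (\ref{trace}) never appear, so
there is no trace identity to prove. Logarithmic forms, Lie derivatives and the
ring $\cD(\log D)$ are not needed either.

\section{Some applications}

The proof of theorem \ref{duality} is complete. We now apply its method to the
more general formula of \cite{CN}, and we check (\ref{key}) on an example.

\subsection{Duality for logarithmic connections}

Here $D$ is any free divisor. Let $E$ be an {\it integrable logarithmic
connection}. This means a locally free $\cO$-module of finite rank with an
action $\delta\mapsto\nabla_\delta$ of $\Dlog$ which is $\cO$-linear in
$\delta$, obeys Leibniz's rule and preserves brackets. Its Spencer complex has
terms $S_k(E)=\cD\otimes_\cO(\wedge^k\Dlog\otimes_\cO E)$. The differential of
$P\otimes\delta_1\wedge\cdots\wedge\delta_k\otimes e$ is obtained by appending
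$\otimes\,e$ to each term of (\ref{spencer}) and subtracting
$\sum_i(-1)^{i-1}P\otimes\widehat\delta_i\otimes\nabla_{\delta_i}e$. Let
$E'=\cHom_\cO(E,\cO f^{-1})$, with the connection
$(\nabla_\delta e')(e)=\delta(e'(e))-e'(\nabla_\delta e)$.

By \cite[\S1]{CN}, $S_\bullet(E)$ represents
$\cD\otimes^{\bf L}_{\cD(\log D)}E$. So the next statement is the duality
formula of \cite[\S3]{CN} for our $X$, at the level of complexes.

\begin{proposition}
The complex $\cHom_\cD(S_{n-\bullet}(E),\cD)$, viewed as a complex of left
modules by transposition, is isomorphic to $S_\bullet(E')$.
\end{proposition}

\begin{proof}
Write $[\xi]$ for the coefficient of $\partial_1\wedge\cdots\wedge\partial_n$
in an $n$-vector field $\xi$. Define $S_k(E)\times S_{n-k}(E')\to\cD$ by
$$\langle P\otimes u\otimes e,\ Q\otimes w\otimes e'\rangle
=P\,\bigl(e'(e)\,[u\wedge w]\bigr)\,Q^t .$$
By lemma \ref{saito}, the middle factor is a perfect $\cO$-valued pairing
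between $\wedge^k\Dlog\otimes E$ and $\wedge^{n-k}\Dlog\otimes E'$. Hence
$s'\mapsto\langle\,\cdot\,,s'\rangle$ is an isomorphism of left modules from
$S_{n-k}(E')$ to $\cHom_\cD(S_k(E),\cD)$. After multiplication by suitable
signs, these maps form an isomorphism of complexes provided that
$$\langle\eps s,s'\rangle=(-1)^k\langle s,\eps s'\rangle
\qquad\mbox{for } s\in S_k(E),\ s'\in S_{n-k+1}(E').$$

It suffices to check this locally on $U$, and on generators over $\cD$. On $U$
both $E$ and $E'$ are ordinary integrable connections, so they have local bases
of horizontal sections. We may therefore take $s=1\otimes u\otimes e$ and
$s'=1\otimes w\otimes e'$, where $e,e'$ are horizontal and $u,w$ are wedge
products of some of the $\partial_j$. Then $c=e'(e)$ is constant. If $\iota_j$
denotes contraction with $dx_j$, we have
$\eps s=\sum_j\partial_j\otimes\iota_ju\otimes e$, and similarly for $s'$. All
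coefficients are now constant and $\partial_j^t=-\partial_j$, so
\begin{align*}
\langle\eps s,s'\rangle-(-1)^k\langle s,\eps s'\rangle
&=c\sum_j\,[\iota_ju\wedge w+(-1)^ku\wedge\iota_jw]\,\partial_j\\
&=c\sum_j\,[\iota_j(u\wedge w)]\,\partial_j .
\end{align*}
This vanishes because $u\wedge w$ has degree $n+1$.
\end{proof}

For $E=\cO$ we have $E'=\cO f^{-1}$ and
$\eps(1\otimes\delta\otimes f^{-1})=\widetilde\delta\otimes f^{-1}$. So
$H_0(S_\bullet(E'))\simeq\widetilde M^{\log}$, in agreement with theorem
\ref{duality}.

\subsection{A check in dimension 3}

Consider the surface $f=y(x^2+y)(x^2z+y)=0$ studied in \cite[\S5.3]{CU}, with
the basis
\begin{gather*}
\delta_1=\tfrac12x\partial_x+y\partial_y,\qquad
\delta_2=(x^2z+y)\partial_z,\\
\delta_3=\tfrac12(x^2+y)\partial_x+(xz^2-xz)\partial_z .
\end{gather*}
Here $\delta_1\wedge\delta_2\wedge\delta_3=v/2$, and the quotients
$\delta_i(f)/f$ are $3$, $x^2$ and $xz+x$. By (\ref{key}), the element
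$\eps(1\otimes\delta_1\wedge\delta_2\wedge\delta_3)$ equals
$\sum_i(-1)^{i}\,\widetilde\delta_i^{\,t}\otimes\widehat\delta_i$, that is,
$$(\delta_1-\tfrac32)\otimes\delta_2\wedge\delta_3
-\delta_2\otimes\delta_1\wedge\delta_3
+(\delta_3+xz-x)\otimes\delta_1\wedge\delta_2 .$$
We found it without computing any bracket. Substituting
$[\delta_1,\delta_2]=\delta_2$, $[\delta_1,\delta_3]=\frac12\delta_3$ and
$[\delta_2,\delta_3]=(xz-x)\delta_2$ in (\ref{spencer}) gives the same element.

\end{document}
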